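\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\title[The formal group law and generators of spin${}^c$-cobordism]{The formal group law and the minimal generators of the spin${}^c$-cobordism ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CP}{\mathbb{C}P}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Spec}{Spec}
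\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\begin{abstract}
We calculate the integral spin$^c$-cobordism ring in all degrees, and we find a minimal set of generators for it. We show that all relations on its formal group law follow from one identity, which says that $-[-1](t)/t$ is a character. The universal ring for this identity embeds in the spin$^c$-cobordism ring and contains all squares. This determines the cobordism ring up to uniform $F$-isomorphism at every prime, and it determines the prime spectrum over $\Z$. We present the whole ring as an algebra over this subring. We then calculate its indecomposables in every degree, with an explicit basis and a closed generating function.
\end{abstract}

\maketitle

\section{Introduction and summary of results}

\subsection{The spin${}^c$-cobordism ring}
Write $\Omega$ for the spin${}^c$-cobordism ring, $\TT$ for its torsion ideal, and $\NN$ for the unoriented cobordism ring. The additive structure of $\Omega$ goes back to Anderson, Brown and Peterson \cite{ABP1,ABP2}. Much less has been known about products. Stong \cite{Stong66} proved that $(\Omega/\TT)\otimes\Ft$ is a polynomial algebra, and he asked for a description of the image of $\Omega$ in $\NN$ \cite[p.~351]{Stong}.

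The closest work to ours is that of Abdallah and Salch \cite{AS}. Let $\MM$ be the set of positive integers which are not powers of $2$. Their main theorem says that $\Omega\otimes\Ft$ is uniformly $F$-isomorphic to
\begin{equation}\label{AS ring}
\Ft[\beta,\ y_k,\ z_q : k\geq 1,\ q\in\MM]/(\beta z_q),\qquad |\beta|=2,\quad |y_k|=4k,\quad |z_q|=4q-2.
\end{equation}
Here a map of $\mathbb{F}_p$-algebras is a \emph{uniform $F$-isomorphism} if, for some $n$, every element of the kernel has $p^n$th power zero and every $p^n$th power in the target lies in the image. They also calculate $\Omega\otimes\Ft$ by computer through degree $33$. There they find five further generators, in degrees $24$, $29$, $31$, $32$ and $33$, which the $F$-isomorphism does not see.

In this paper we work over $\Z$, we determine the ring up to isomorphism, and we find all of the further generators.

\subsection{The formal group law of spin${}^c$-cobordism}
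Given a formal group law $F$ with inverse series $\iota(t)$, put $\chi(t)=-\iota(t)/t$. This is a power series with constant term $1$. We call $F$ a \emph{spin${}^c$ law} if
\begin{equation}\label{law}
\chi(F(s,t))=\chi(s)\chi(t).
\end{equation}
Let $J$ be the ideal of the Lazard ring $MU_*$ which imposes \eqref{law} on the universal law, and put $\LL=MU_*/J$. Our first result is a spin${}^c$ counterpart to Quillen's theorems \cite{Quillen} on the formal group laws of $MU$ and $MO$.

\begin{mainthm}\label{thm A}
The kernel of the natural map $MU_*\to\Omega$ is $J$. The resulting subring $\LL\subseteq\Omega$ consists of the classes whose image in $\NN$ is a square. We have $\LL[\frac12]=\Omega[\frac12]$ and
\[ \LL_{(2)}\cong\Z_{(2)}[\beta,\ y_k,\ z_q : k\geq1,\ q\in\MM]/(2z_q,\ \beta z_q).\]
The ideal $J$ is minimally generated by one element in each degree $2n$ with $n\in\MM$.
\end{mainthm}

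Thus a spin${}^c$ manifold is spin${}^c$-cobordant to a stably complex manifold if and only if it is unorientedly cobordant to a square. The ring \eqref{AS ring} is $\LL\otimes\Ft$, so the main theorem of \cite{AS} is the case $p=2$ of the following.

\begin{maincor}\label{cor B}
For every prime $p$, the map $\LL\otimes\mathbb{F}_p\to\Omega\otimes\mathbb{F}_p$ is an injective uniform $F$-isomorphism. It is an isomorphism if $p$ is odd. The map $\Spec\Omega\to\Spec\LL$ is a homeomorphism, and the ring homomorphisms from $\Omega$ to a perfect field correspond bijectively to the spin${}^c$ laws over that field.
\end{maincor}

\subsection{The integral ring in all degrees}\label{intro ring}
Let $\alpha(n)$ be the number of ones in the binary expansion of $n$. In Section \ref{review MO} we specify polynomial generators $a_n$ of $\NN$, where $n$ is not of the form $2^k-1$. In $\NN$ we put $a_{2^k-1}=0$, and we put $p_n=a_m^{n/m}$ with $m$ the odd part of $n$. Let
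\[ G=\{n:\alpha(n)\geq3,\ n\neq 2^k-1\}=\{4q-1,\ 4q+1,\ 2^l(4q+2): q\in\MM,\ l\geq0\}.\]
Let $S\subset\NN$ be the subring of squares, and let $N\subset\NN$ be the $S$-algebra generated by the $a_n$ with $n\in G$. It is a free $S$-module on the products $a_I=\prod_{n\in I}a_n$, where $I$ ranges over the finite subsets of $G$. Put $d_0=1$ and $d_1=3$. The recursion
\begin{equation}\label{recursion}
\sum_{r\geq 0,\ 2^r\mid n} a_{n/2^r}^{\,2^r-1}\,Q_i(a_{n/2^r})=p_{n-d_i}\qquad(n\in G)
\end{equation}
defines $S$-linear derivations $Q_0$ and $Q_1$ of $N$. Write $\tau=Q_0Q_1$.

\begin{mainthm}\label{thm C}
The image of $\Omega$ in $\NN$ is $\ker Q_0\cap\ker Q_1\subset N$, and $\TT$ maps isomorphically onto $\tau N$. For nonempty $I$, let $T_I\in\TT$ be the class with image $\tau(a_I)$, and put $T_\varnothing=0$. Then $\Omega$ is the commutative $\LL$-algebra with generators $T_I$ and relations
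\begin{align*}
2T_I=\beta T_I&=0, & \langle Q_0a_I\rangle=\langle Q_1a_I\rangle&=0,\\
T_IT_{I'}&=\langle a_I\,\tau(a_{I'})\rangle, & T_{\{4q+2\}}&=z_q.
\end{align*}
Here $\langle\sum c_Ia_I\rangle$ means $\sum c_IT_I$, with coefficients $c_I$ in $S\cong\LL/(2,\beta)$, and $z_q$ is the unique element of order $2$ in $\LL$ whose image in $S$ is $(a_{2q-1}+p_qp_{q-1})^2$.
\end{mainthm}

The first sentence answers Stong's question for spin${}^c$-cobordism.

\subsection{A minimal set of generators}\label{intro gens}
Most of the $T_I$ are redundant, and we can say exactly which to keep. Divide $\MM$ into \emph{blocks} according to the positions of the two leading binary ones:
\[\{3\},\ \{5\},\ \{6,7\},\ \{9\},\ \{10,11\},\ \{12,13,14,15\},\ \{17\},\ \dots\]
Call $q$ \emph{first} if it is the smallest element of its block, and \emph{last} if it is the largest. Call $q<q'$ \emph{adjacent} if $q$ is last or $q'$ is first. Let $\prec$ be the total order on $\MM$ which lists the elements that are not last in increasing order, and then the last elements in increasing order.

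\begin{definition}\label{admissible}
For a finite set $I\subset G$, let $U(I)$ be the set of $r\in\MM$ such that $2^l(4r+2)\in I$ for some $l\geq 0$. We call $I$ \emph{admissible} if its odd elements are
\[4q_1+1,\ \dots,\ 4q_c+1,\ 4q_{c+1}-1,\ \dots,\ 4q_k-1\qquad(q_1<\dots<q_k,\quad 0\leq c\leq k)\]
and one of the following holds.
\begin{itemize}
\item $k=0$, and $I$ is not empty.
\item $k=1$, and some $r\in U(I)$ is less than $q_1$.
\item $k\geq2$, the $q_i$ are pairwise adjacent, they are all last if $c\geq2$, and some $r\in U(I)$ is adjacent to $v$ and satisfies $v\prec r\prec v'$. Here $v\prec v'$ are the two $\prec$-smallest of the $q_i$.
\end{itemize}
\end{definition}

Let $x_n\in MU_{2n}$ be polynomial generators of $MU_*$, and put
\begin{gather*}
\Pi=\prod_{q\in\MM}(1-t^{4q+2})^{-1},\\
\Phi(x)=\prod_{q\text{ first}}(1+xt^{4q+2}),\qquad \Psi(x)=\prod_{q\text{ last}}(1+xt^{4q+2}).
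\end{gather*}

\begin{mainthm}\label{thm D}
The group $\Omega_+/\Omega_+^2$ of indecomposables is the direct sum of the cyclic groups generated by
\begin{itemize}
\item $x_1$ and the $x_{2k}$ for $k\geq1$, which have infinite order,
\item the $2x_{p^i}$ for odd primes $p$ and $i\geq1$, which have order $p$,
\item and the $T_I$ for admissible $I$, which have order $2$.
\end{itemize}
These classes therefore form a minimal set of generators of the ring $\Omega$. If $g_n$ is the number of admissible $T_I$ of degree $n$, then
\begin{align*}
\sum_n g_nt^{n+4}={}&\frac{\Pi}{1-t^2}\left(\frac{t^3\Phi(t^{-3})-t^{-3}\Phi(-1)}{1+t^3}-\frac{t^3\Psi(t^{-1})-t\Psi(-1)}{1+t}\right)\\
&+t^{-3}+t^{-1}-1.
\end{align*}
\end{mainthm}

Table \ref{table} lists the admissible $T_I$ through degree $33$. Their degrees agree with those of the torsion generators found by computer in \cite{AS}.

\begin{table}[ht]
\begin{tabular}{||c|c|l||}
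\hline
degree & $I$ & image of $T_I$ in $\NN$\\
\hline
10 & $\{14\}$ & $a_5^2$\\
18 & $\{22\}$ & $a_9^2$\\
22 & $\{26\}$ & $a_{11}^2$\\
24 & $\{28\}$ & $a_5^2a_{14}+a_{11}a_{13}$\\
26 & $\{30\}$ & $a_{13}^2$\\
29 & $\{14,19\}$ & $a_5^2a_{19}+a_9^2a_{11}$\\
31 & $\{14,21\}$ & $a_5^2a_{21}+a_9^2a_{13}+a_5^4a_{11}$\\
32 & $\{14,22\}$ & $a_5^2a_{22}+a_9^2a_{14}+a_{13}a_{19}+a_{11}a_{21}+a_5^2a_{11}^2$\\
33 & $\{14,23\}$ & $a_5^2a_{23}+a_5^4a_{13}+a_{11}^3$\\
\hline
\end{tabular}
\smallskip
\caption{}\label{table}
\end{table}

The numbers $g_{34},\dots,g_{50}$ are $1,1,1,1,2,1,2,1,1,2,1,3,2,3,3,3,2$. In Corollary \ref{growth} we show that $g_n>0$ for all $n\geq31$ and that $\log g_n\sim\pi\sqrt{n/6}$.

The relations in Theorem \ref{thm C} are complete, but they are not minimal. We do not determine a minimal set of relations among the torsion generators.

\subsection{Sources of the methods}
The ring $N$ with its two derivations is modelled on Wall's description of oriented cobordism \cite{Wall}. We construct it by the change-of-rings method of Pengelley \cite{Pengelley} and Giambalvo--Pengelley \cite{GP}, whose spin${}^c$ form is described in \cite{Granath}. The coordinates we use are the Witt vector coordinates of Husemoller \cite{Husemoller} and Baker \cite{Baker}. Away from $2$ we use the odd formal group laws of Baker--Morava \cite{BM}, a coordinate change which they attribute to Buchstaber, and the Ravenel--Wilson relation in the homology of $\CP^\infty$ \cite{RW}. The passage to coinvariants in Section \ref{section gens} is familiar from modular invariant theory; see \cite{SS} for the Klein four group. Our elimination argument for clique complexes is the usual one for chordal graphs, as in \cite{Froberg}.

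\subsection{Conventions}
\begin{itemize}
\item Homology and cohomology have coefficients in $\Ft$. The dual Steenrod algebra is $A_*$, with Milnor generators $\xi_k$ and conjugates $\zeta_k$.
\item $R_+$ is the ideal of positive-degree elements of a graded ring $R$.
\item $\beta=[\CP^1]$, and $1$ counts as a power of $2$.
\item Odd-degree elements of $\Omega$ have order $2$, so we regard $\Omega$ as a commutative ring.
\end{itemize}

\section{Preliminaries}
This section collects the known results that we use, and fixes coordinates on $H_*(MO)$.

\subsection{Review of the spectrum $MSpin^c$}\label{review spinc}
\begin{enumerate}
\item[(a)] The spectrum $MSpin^c_{(2)}$ is a wedge of even suspensions of $ku_{(2)}$ and suspensions of $H\Ft$ \cite{ABP1}, \cite[Ch.~XI]{Stong}.
\item[(b)] The orientation and the determinant line bundle give a ring map $MSpin^c\to MSO\wedge\CP^\infty_+$, which is an equivalence after inverting $2$. The ring $MSO_*[\frac12]$ is polynomial on one generator in each degree $4k$, and $MU_*[\frac12]$ maps onto it \cite[Chs.~IX, XI]{Stong}. In particular $\Omega$ has no odd torsion.
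\item[(c)] The map $H^*(BO)\to H^*(BSpin^c)$ is onto and kills $w_1$ and $w_3$. Its target is polynomial on one generator in each degree $n\geq2$ other than $3,5,9,\dots,2^k+1,\dots$ \cite[Ch.~XI]{Stong}, \cite{HK}.
\item[(d)] The image of $MU_*$ in $\NN$ is the subring $S$ of squares \cite{Milnor}.
\end{enumerate}

\subsection{Review of formal group laws}
For $n\geq2$, let $\nu(n)=p$ if $n$ is a power of a prime $p$, and let $\nu(n)=1$ otherwise. The polynomial $C_n(s,t)=((s+t)^n-s^n-t^n)/\nu(n)$ has coprime integer coefficients. By Lazard's lemma, every homogeneous symmetric $2$-cocycle of degree $n$ over a commutative ring is a multiple of $C_n$. By the theorems of Lazard and Quillen, $MU_*=\Z[x_1,x_2,\dots]$ carries the universal law. For suitable signs of the $x_n$, this law is congruent to $s+t+\sum x_nC_{n+1}(s,t)$ modulo decomposables. See \cite[Part II]{Adams}.

\subsection{Review of the homology of $MO$}\label{review MO}
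Write $H=H_*(MO)=\Ft[b_1,b_2,\dots]$ with the usual generators, and put $f(X)=1+\sum b_iX^i$ and $b(X)=Xf(X)$. The coaction is
\begin{equation}\label{coaction}
\Delta b(X)=\sum_{j\geq0}\xi(X)^{j+1}\otimes b_j,\qquad \xi(X)=\sum_{k\geq0}\xi_kX^{2^k},
\end{equation}
by \cite{Switzer}. The composition inverse of $\xi(X)$ is $\zeta(X)=\sum\zeta_kX^{2^k}$.

The Artin--Hasse series $e(X)=\exp(\sum_{r\geq0}X^{2^r}/2^r)$ has coefficients in $\Z_{(2)}$. There are unique polynomial generators $a_n$ of $H$ such that $f(X)=\prod_{n\geq1}e(a_nX^n)$. Since $e'/e=\sum_r X^{2^r-1}$, every derivation $D$ of $H$ satisfies
\begin{equation}\label{dlog}
\frac{Df}{f}=\sum_{n\geq1}X^n\sum_{2^r\mid n}a_{n/2^r}^{\,2^r-1}D(a_{n/2^r}).
\end{equation}
Differentiating with respect to $X$ instead gives
\begin{equation}\label{power sums}
\frac{Xb'(X)}{b(X)}=\sum_{n\geq0}p_nX^n,
\end{equation}
where $p_0=1$ and $p_n=a_m^{n/m}$ with $m$ the odd part of $n$.

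\begin{lemma}\label{thom}
Let $\pi:H\to\bar H=H/(a_1,a_3,a_7,\dots)$ be the projection. Then $(1\otimes\pi)\Delta:H\to A_*\otimes\bar H$ is an isomorphism of comodule algebras.
\end{lemma}
\begin{proof}
We have $p_n=\res X^{-n}\,db/b$. By \eqref{coaction} and a change of variable, $\Delta p_n=\res\zeta(X)^{-n}\,db/b$. Now
\[\zeta(X)^{1-2^k}=\zeta(X)X^{-2^k}(1+O(X^{2^k}))=\sum_{i=0}^k\zeta_iX^{2^i-2^k}+O(X).\]
Hence $\Delta a_{2^k-1}=\sum_{i=0}^k\zeta_i\otimes p_{2^k-2^i}$, and our map sends $a_{2^k-1}$ to $\zeta_k\otimes1$. It sends each $a_n$ to $1\otimes\pi(a_n)$ modulo $(A_*)_+\otimes\bar H$. So it is onto, and the two sides have the same Poincar\'e series.
\end{proof}

By Thom's theorem, the Hurewicz map identifies $\NN$ with the comodule primitives in $H$. Composing with $\pi$, we identify $\NN$ with $\bar H=\Ft[a_n:n\neq2^k-1]$. These are the generators used in the introduction.

The map $H_*(MU)\to H$ sends the usual generators to the $b_i^2$. So the map $MU_*\to S$ classifies the formal group law with exponential $X\prod e(a_n^2X^n)$. This law is isomorphic to the additive law over an $\Ft$-algebra. It therefore has $\iota(t)=-t$ and $\chi=1$.

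\section{The spin${}^c$-cobordism ring at the prime $2$}
Let $E$ be the exterior algebra on the Milnor primitives $Q_0$ and $Q_1$, and let $E_*=A_*/(\xi_1^2,\xi_2^2,\xi_3,\dots)$ be its dual. An $E_*$-comodule algebra is an algebra with two commuting derivations $Q_0,Q_1$ of square zero.

\subsection{A polynomial model}
\begin{proposition}\label{model}
The recursion \eqref{recursion} makes $N$ an $E_*$-comodule algebra, and $H_*(MSpin^c)\cong A_*\Box_{E_*}N$ as comodule algebras. The inclusion of $H_*(MSpin^c)$ in $H$ identifies its primitives with $N^E=\ker Q_0\cap\ker Q_1\subset\NN$.
\end{proposition}
\begin{proof}
By (c), $H^c=H_*(MSpin^c)$ is a subring of $H$. We first check that
\begin{equation}\label{Hc}
H^c=\Ft[a_n^2:\alpha(n)\leq2]\otimes\Ft[a_n:\alpha(n)\geq3].
\end{equation}
Let $s_n\in H^n(BO)$ be the $n$th power sum. It is primitive, so cap product with it gives, through the Thom isomorphism, a derivation $D_n$ of $H$. We have $D_nf=X^nf$. The classes $s_1=w_1$ and $s_3=w_1^3+w_1w_2+w_3$ vanish on $BSpin^c$. Since $\Sq^{2^k}s_{2^k+1}=s_{2^{k+1}+1}$ and $s_{2n}=s_n^2$, so does every $s_n$ with $\alpha(n)\leq2$. The corresponding $D_n$ therefore kill $H^c$.

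By \eqref{dlog}, $D_n$ is $\partial/\partial a_n$ plus an $H$-linear combination of the $\partial/\partial a_{2^jn}$ with $j\geq1$. By descending induction on $n$, a polynomial killed by all $D_n$ with $\alpha(n)\leq2$ is killed by all $\partial/\partial a_n$ with $\alpha(n)\leq2$. So $H^c$ lies in the right side of \eqref{Hc}. By (c), the two sides have the same Poincar\'e series, which proves \eqref{Hc}.

By \eqref{coaction}, the $E$-action on $H$ is given by $Q_ib=X^{d_i+1}b'$. By \eqref{power sums}, this says $Q_if/f=X^{d_i}\sum p_nX^n$. Comparing with \eqref{dlog} shows that \eqref{recursion} holds in $H$ whenever $\alpha(n)\geq3$.

The map $\pi$ carries $H^c$ onto $N$, with kernel $(a_1^2,a_3^2,a_7,a_{15},\dots)$. This ideal is $E$-stable, since for $k\geq3$ the element $Q_ia_{2^k-1}=p_{2^k-2^{i+1}}$ is a power of $a_{2^{k-i-1}-1}^2$. So $N$ inherits an $E$-action satisfying \eqref{recursion}, and $(1\otimes\pi)\Delta$ maps $H^c$ into $A_*\Box_{E_*}N$. This map is injective by Lemma \ref{thom}. Since $A_*$ is cofree over $E_*$, its source and target have the same Poincar\'e series. It is therefore an isomorphism, and taking primitives gives the last claim.
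\end{proof}

Let $P=\Ft[a_2^2,a_4^2,a_6^2,\dots]\subset S$.

\begin{proposition}\label{margolis}
As an $E$-module, $N$ is the direct sum of the trivial module $P$ and a free module. Consequently
\[N^E=P\oplus\tau N\qquad\text{and}\qquad\ker\tau=P+Q_0N+Q_1N.\]
\end{proposition}
\begin{proof}
Fix $i$, and write $Q=Q_i$ and $d=d_i$. The ring $N$ is polynomial on the $a_n$ with $n\in G$ and the $a_n^2$ with $\alpha(n)\leq2$ and $n\neq1,3$. If $n\in G$ is even, then $n-d\in G$, and $Qa_n\equiv a_{n-d}$ modulo decomposables. So we may replace the generator $a_{n-d}$ by $Qa_n$.

The odd subscripts not replaced in this way are the $m\neq2^k-1$ with $\alpha(m+d)\leq2$. These are the numbers
\[m(c,j)=2^j(2^c+1+d)-d\qquad(c\geq2,\ j\geq0).\]
We have $\alpha(m(c,0))=2$, and $m(c,j)\in G$ for $j\geq1$. Since $m(c,j+1)=2m(c,j)+d$, the recursion gives $Qa_{m(c,j+1)}=a_{m(c,j)}^2$. Hence $(N,Q)$ is a tensor product of differential algebras of three kinds:
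\begin{itemize}
\item $\Ft[a_n^2]$, for even $n\notin G$, with zero differential;
\item $\Ft[a_n,Qa_n]$, for even $n\in G$, with homology $\Ft[a_n^2]$;
\item $\Ft[a_{m(c,0)}^2,a_{m(c,1)},a_{m(c,2)},\dots]$, for $c\geq2$. This is the Koszul complex on the variables of $\Ft[a_{m(c,j)}^2:j\geq0]$, so its homology is $\Ft$.
\end{itemize}
Thus $P\to N$ is an isomorphism on $Q_0$-homology and on $Q_1$-homology. A connective $E$-module whose $Q_0$- and $Q_1$-homology vanish is free \cite{AM}. Applying this to the dual of $N/P$ shows that $N/P$ is free, so it splits off.
\end{proof}

\subsection{The Adams spectral sequence}
Using (d), choose $y_k\in MU_{4k}$ with image $a_{2k}^2\in\NN$.

\begin{proposition}\label{two-local}
The image of $\Omega$ in $\NN$ is $N^E$, and $\TT$ maps isomorphically onto $\tau N$. The natural map
\[\Z_{(2)}[\beta,y_1,y_2,\dots]\oplus\TT\to\Omega_{(2)}\]
is an isomorphism. The kernel of $\Omega_{(2)}\to\NN$ is the ideal $(2,\beta)$ of the first summand, and $2\TT=\beta\TT=0$.
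\end{proposition}
\begin{proof}
By change of rings and Propositions \ref{model} and \ref{margolis}, the Adams $E_2$-term of $MSpin^c$ is
\[\Ext_{E_*}(\Ft,N)=P[v_0,v_1]\oplus\tau N.\]
Here $v_i$ has filtration $1$ and stem $2i$, and $\tau N$ lies in filtration $0$ and is killed by $v_0$ and $v_1$. By (a), the spectral sequence collapses. So the image of $\Omega$ in $\NN$ is the zero-line $N^E$.

By (a) again, $\TT$ is the homotopy of the Eilenberg--Mac Lane summands. It maps isomorphically onto the $v_0$-torsion of $E_2$, since the $E_2$-term of $ku$ has no $v_0$-torsion. This $v_0$-torsion is $\tau N$. As $2$ and $\beta$ vanish in $\NN$, they kill $\TT$.

The class $\beta$ has Todd genus $1$, so it generates $\Omega_2\cong\Z$ and is detected by $v_1$. The classes $2$ and $y_k$ are detected by $v_0$ and $a_{2k}^2$. Filter $\Z_{(2)}[\beta,y_k]$ by powers of $(2,\beta)$, and put $\TT$ in filtration $0$. The displayed map is then an isomorphism on associated graded groups, and hence after $2$-completion. Both sides are finitely generated over $\Z_{(2)}$ in each degree, so it is an isomorphism. The description of the kernel follows from $N^E=P\oplus\tau N$.
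\end{proof}

The polynomial summand here recovers Stong's theorem \cite{Stong66}. Next we identify the subring generated by complex manifolds. For $q\in\MM$, put $z_q=T_{\{4q+2\}}\in\TT$. The recursion gives $Q_1a_{4q+2}=a_{4q-1}+a_{2q+1}p_{2q-2}$, so the image of $z_q$ in $\NN$ is
\begin{equation}\label{zq}
\tau(a_{4q+2})=a_{2q-1}^2+p_q^2p_{q-1}^2.
\end{equation}
(If $2q+1\notin G$, then $a_{2q+1}=p_q=0$ and the formula still holds.) Hence $S$ is the polynomial ring over $P$ on the images of the $z_q$. Since $P\cap\tau N=0$, these images generate the ideal $S\cap\tau N$ of $S$.

\begin{corollary}\label{image}
The image of $(MU_*)_{(2)}$ in $\Omega_{(2)}$ is the preimage of $S\subset\NN$. It is an additive direct summand, and it is isomorphic to $\Z_{(2)}[\beta,y_k,z_q]/(2z_q,\beta z_q)$.
\end{corollary}
\begin{proof}
The image contains $\Z_{(2)}[\beta,y_k]$, so it contains the kernel of $\Omega_{(2)}\to\NN$. By (d), it maps onto $S$. It is therefore the preimage of $S$, which is $\Z_{(2)}[\beta,y_k]\oplus(S\cap\tau N)$.
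\end{proof}

\section{The formal group law and the integral ring}

\subsection{Generators for the ideal $J$}
For the universal law, write
\[\chi(F(s,t))-\chi(s)\chi(t)=\sum_{n\geq2}\delta_n(s,t),\]
with $\delta_n$ homogeneous of degree $n$ in $s$ and $t$. Its coefficients lie in $MU_{2n}$. Fix a $\Z$-linear functional on homogeneous polynomials of degree $n$ which takes the value $1$ on $C_n$, and let $\rho_n\in MU_{2n}$ be its value on $\delta_n$.

\begin{lemma}\label{rho}
The ideal $J$ is generated by the $\rho_n$ with $n\in\MM$. Modulo decomposables, $\rho_n\equiv0$ if $n$ is even, and
\[\rho_n\equiv-\frac{2\nu(n)}{\nu(n+1)}\,x_n\qquad\text{if $n\geq3$ is odd.}\]
\end{lemma}
\begin{proof}
Work modulo the coefficients of the $\delta_m$ with $m<n$. The series $\chi(F(s,t))/\chi(s)\chi(t)=1+\delta_n+\cdots$ is a symmetric multiplicative cocycle for $F$. So $\delta_n$ is a symmetric additive cocycle, and $\delta_n=\rho_nC_n$. Since $\chi(t)\chi(\iota(t))=1$ for any law, substituting $(t,\iota(t))$ for $(s,t)$ gives $\rho_nC_n(t,-t)=0$. If $n$ is a power of $2$, then $C_n(t,-t)=-t^n$, so $\rho_n=0$. This proves the first claim.

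For the second, take the law $s+t+\epsilon C_{n+1}(s,t)$ over $\Z[\epsilon]/(\epsilon^2)$. Its inverse series is $-t-\epsilon C_{n+1}(t,-t)$. So $\chi=1$ if $n$ is even, and $\chi=1-2\epsilon t^n/\nu(n+1)$ if $n$ is odd. The formulas follow.
\end{proof}

\subsection{Away from $2$}
\begin{proposition}\label{odd primes}
The map $MU_*[\frac12]\to\Omega[\frac12]$ induces an isomorphism $\LL[\frac12]\cong\Omega[\frac12]$.
\end{proposition}
\begin{proof}
We work over $\Z[\frac12]$-algebras. A law with coordinate $u$ is \emph{odd} if its inverse series is $-u$. Any law becomes odd in the coordinate $u=t\chi(t)^{1/2}$, and this does not change a law that is already odd. So the universal ring $L^{\mathrm{odd}}$ for odd laws is a retract of $MU_*[\frac12]$, and it is torsion-free. Rationally it is polynomial on the coefficients of an odd logarithm, which have degrees $4k$.

Let $u$ now denote the Euler class in $MSO^2(\CP^\infty)$. Its law is odd, since complex conjugation reverses the orientation of a line bundle. The classifying map $L^{\mathrm{odd}}\to MSO_*[\frac12]$ is onto by (b), and it is an isomorphism by comparison of ranks. (Compare \cite{BM}.)

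A \emph{character} of a law $F'$ is a series $\psi(u)=1+\sum_{i\geq 1}\psi_iu^i$ with
\begin{equation}\label{character}
\psi(F'(u,u'))=\psi(u)\psi(u').
\end{equation}
Given an odd law and a character $\psi$, the coordinate $t=u\psi(u)$ has $\iota(t)=-u/\psi(u)$. So $\chi=\psi^{-2}$, and we get a spin${}^c$ law. Conversely, a spin${}^c$ law gives the odd coordinate $u=t\chi^{1/2}$ and the character $\psi=\chi^{-1/2}$. These constructions are mutually inverse. Hence $\LL[\frac12]$ is the $L^{\mathrm{odd}}$-algebra with generators $\psi_i$ and relations \eqref{character}. The relations express each product $\psi_i\psi_j$ linearly in the $\psi_k$. So $1,\psi_1,\psi_2,\dots$ span $\LL[\frac12]$ over $L^{\mathrm{odd}}$.

In the theory $MSO\wedge\CP^\infty_+$, the complex orientation coming from $MSpin^c$ is $t=u\psi$, where $\psi$ is the class of the unit map $\CP^\infty_+\to MSO\wedge\CP^\infty_+$. We have $\psi=\sum\psi_iu^i$, where $\{\psi_i\}$ is the $MSO_*$-basis of $MSO_*(\CP^\infty)$ dual to $\{u^i\}$. The product on $\CP^\infty$ classifies the tensor product, so $\psi$ is a character. The law of $\Omega[\frac12]$ is therefore a spin${}^c$ law. Its classifying map $\LL[\frac12]\to\Omega[\frac12]$ carries a spanning set over $L^{\mathrm{odd}}$ to a basis, so it is an isomorphism.
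\end{proof}

\subsection{The kernel of $MU_*\to\Omega$}
\begin{proof}[Proof of Theorem \ref{thm A}]
Let $\mathfrak{k}$ be the kernel. By Proposition \ref{two-local}, $\Omega$ embeds in $\Omega[\frac12]\times\NN$. The identity \eqref{law} holds over the first factor by Proposition \ref{odd primes}. It holds over the second because $\chi=1$ there. So $J\subseteq\mathfrak{k}$, with equality after inverting $2$. It remains to prove equality at $2$.

Localize at $2$, and let $\mathfrak{m}$ be the ideal of $MU_*$ generated by $2$ and $(MU_*)_+$. Using Corollary \ref{image}, lift the $z_q$ to $MU_*$. The elements $\beta,y_k,z_q$ are nonzero in $\mathfrak{m}/\mathfrak{m}^2$, since their images in the ring of that corollary are indecomposable modulo $2$. So they are polynomial generators of $MU_*$ in their degrees. The remaining generators have degrees $2(2^k-1)$ with $k\geq2$. After subtracting polynomials in $\beta,y_k,z_q$, we may choose them in $\mathfrak{k}$. Then $\mathfrak{k}$ is generated by one element $r_n$ of degree $2n$ for each $n\in\MM$:
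\begin{itemize}
\item a polynomial generator, if $n=2^k-1$;
\item $2z_q$, if $n=2q-1$ with $q\in\MM$;
\item $\beta z_q$, if $n=2q$ with $q\in\MM$.
\end{itemize}

Suppose that $J$ and $\mathfrak{k}$ agree in degrees less than $2n$. If $n\notin\MM$, then they agree in degree $2n$ too. If $n\in\MM$, then $\mathfrak{k}/\mathfrak{m}\mathfrak{k}$ is spanned in degree $2n$ by $r_n$. By Nakayama's lemma, it is enough to show that $\rho_n\notin\mathfrak{m}\mathfrak{k}$.

Let $n$ be odd. Modulo decomposables, $r_n$ is a unit multiple of $(2/\nu(n+1))x_n$. So is $\rho_n$, by Lemma \ref{rho}, because $\nu(n)$ is odd. An element of $\mathfrak{m}\mathfrak{k}$ of this degree is a multiple of $2r_n$ modulo decomposables. Hence $\rho_n\notin\mathfrak{m}\mathfrak{k}$.

Let $n\in\MM$ be even, so that $\nu(n)=1$. Over $\Ft[w,\epsilon]/(\epsilon^2)$, the law $s+t+wst$ has $\chi(t)=(1+wt)^{-1}$, which is a character. Pass to the coordinate $t'=t+\epsilon t^n$. The series $\chi$ of the new law, evaluated at $t'$, is
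\[\chi(t)\,\frac{1+\epsilon\,\iota(t)^{n-1}}{1+\epsilon t^{n-1}}=\chi(t)\bigl(1+\epsilon t^{n-1}(\chi(t)^{n-1}+1)\bigr)=\chi(t)\bigl(1+\epsilon wt^n+O(t^{n+1})\bigr).\]
So the new law has $\delta_m=0$ for $m<n$, and $\delta_n=\epsilon wC_n$. Its classifying map kills $2$, and it kills $J$ in degrees less than $2n$. By the inductive hypothesis, it kills $\mathfrak{m}\mathfrak{k}$ in degree $2n$. It sends $\rho_n$ to $\epsilon w\neq0$, so again $\rho_n\notin\mathfrak{m}\mathfrak{k}$.

This proves that $J=\mathfrak{k}$, and also that none of the generators $\rho_n$ with $n\in\MM$ can be omitted. The other claims follow from Corollary \ref{image} and Proposition \ref{odd primes}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor B}]
For odd $p$, use Proposition \ref{odd primes}. For $p=2$, the map is injective because $\LL_{(2)}$ is a summand of $\Omega_{(2)}$. By Theorem \ref{thm A}, $\LL$ contains the square of every element of $\Omega$. This gives the $F$-isomorphism. It also shows that $\Omega$ is integral over $\LL$, and that a prime of $\Omega$ is determined by its intersection with $\LL$. So the map of spectra is a closed continuous bijection.

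A homomorphism $\phi$ from $\LL$ to a field of characteristic other than $2$ extends uniquely to $\Omega\to\Omega[\frac12]=\LL[\frac12]$. For a perfect field of characteristic $2$, the unique extension is $x\mapsto\phi(x^2)^{1/2}$. This is additive, because $2xy\in\LL$ and $\phi(2xy)^2=4\phi(x^2y^2)=0$.
\end{proof}

\subsection{The presentation}
\begin{proof}[Proof of Theorem \ref{thm C}]
The first sentence is part of Proposition \ref{two-local}. Theorem \ref{thm A} gives $\LL/(2,\beta)\cong S$, and it shows that $\LL\cap\TT$ is the ideal of $\LL$ generated by the $z_q$. The description of $z_q$ is \eqref{zq}.

Let $\Omega'$ be the algebra with the stated presentation. The map $\tau$ is $N^E$-linear, $\tau Q_i=0$, and $\TT$ embeds in $\NN$. So the relations hold in $\Omega$, and we get a map $\Omega'\to\Omega$. It is onto, since $\Omega=\LL+\TT$ holds both at $2$ and away from $2$.

Let $\TT'\subset\Omega'$ be the $\LL$-span of the $T_I$. By the relations, $\Omega'$ is the sum of $\TT'$ and the image of $\LL$, and $x\mapsto\langle x\rangle$ is a surjection
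\[N/(S+Q_0N+Q_1N)\to\TT'.\]
By Proposition \ref{margolis}, its composite with $\TT'\to\TT=\tau N$ is an isomorphism. So $\TT'\cong\TT$. Suppose that $l\in\LL$ and $x\in\TT'$, and that $l+x$ maps to zero in $\Omega$. Then $l\in\LL\cap\TT=(z_q)$, so the last relation puts the image of $l$ in $\TT'$. Hence $l+x\in\TT'$, and $l+x=0$.
\end{proof}

\section{Minimal generators in all degrees}\label{section gens}
The main task is to find a basis for $\TT/\Omega_+\TT$. Put $\CC=N/(N^E)_+N$. The map $\tau$ is $N^E$-linear, so Proposition \ref{margolis} shows that it induces an isomorphism
\begin{equation}\label{reduction}
\CC/(\Ft+Q_0\CC+Q_1\CC)\xrightarrow{\ \cong\ }\TT/\Omega_+\TT,
\end{equation}
which lowers degree by $4$. We will calculate $\CC$, and then the left side of \eqref{reduction}.

\subsection{The coinvariant algebra}
The ring $\Lambda=N/S_+N$ is exterior on the $a_n$ with $n\in G$. In it, \eqref{recursion} becomes
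\begin{equation}\label{exterior recursion}
Q_ia_n=0\quad(n\text{ odd}),\qquad Q_ia_n=a_{n-d_i}+a_{n/2}Q_ia_{n/2}\quad(n\text{ even}).
\end{equation}
Let $\Gamma$ be the exterior algebra on the $a_n$ with $n\in G$ even. Let $O$ be the exterior algebra on the $a_m$ with $m\in G$ odd, modulo the relations
\begin{equation}\label{scroll}
a_{n-1}a_{n-3}=0,\qquad a_{n-1}a_{n'-3}=a_{n-3}a_{n'-1}\qquad(n,n'\in G\text{ even}).
\end{equation}

\begin{lemma}\label{coinvariants}
$\CC=\Gamma\otimes O$.
\end{lemma}
\begin{proof}
Since $N^E=P\oplus\tau N$ and $P\subset S\subset N^E$, the ring $\CC$ is the quotient of $\Lambda$ by the ideal generated by $\tau\Lambda$. We have
\[\tau(xy)=\tau(x)y+x\tau(y)+(Q_0x\,Q_1y+Q_1x\,Q_0y),\]
and the last term is a derivation in each variable. So that ideal is generated by the $\tau(a_n)$ and by the $2\times2$ minors of the matrix with columns $(Q_0a_n,Q_1a_n)$, for even $n\in G$. By \eqref{exterior recursion}, invertible column operations change these columns to $(a_{n-1},a_{n-3})$. The minors therefore give the second family in \eqref{scroll}.

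In $\Lambda$ we have $\tau(a_n)=0$ unless $4\mid n$. For even $n\in G$, we have $\tau(a_{2n})=Q_0a_n\,Q_1a_n+a_n\tau(a_n)$. By induction, the $\tau(a_n)$ generate the same ideal as the products $Q_0a_n\,Q_1a_n$. Finally,
\[Q_0a_n\,Q_1a_n=a_{n-1}a_{n-3}+a_{n/2}\bigl(a_{n-1}Q_1a_{n/2}+a_{n-3}Q_0a_{n/2}\bigr),\]
and the expression in parentheses lies in the ideal of minors. This gives the first family.
\end{proof}

Write a block as $s=\{q_s,\dots,q_s+\ell_s\}$. For a finite set $\sigma$ of blocks, put $\ell_\sigma=\sum_{s\in\sigma}\ell_s$. An element $q\in\MM$ is first exactly when $\alpha(q)=2$. So $G$ is the disjoint union, over the blocks $s$, of the ranges
\[\{4q_s-1+2i:0\leq i\leq2\ell_s+1\}\quad\text{and}\quad\{4q_s+2+2i:0\leq i\leq2\ell_s\}.\]
Let $\mathcal{E}$ be the exterior algebra on symbols $e_s$ of degree $4q_s-1$, and write $e_\sigma=\prod_{s\in\sigma}e_s$. Let $\lambda$ be a variable of degree $2$.

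\begin{lemma}\label{O}
The assignment $a_{4q_s-1+2i}\mapsto e_s\lambda^i$ embeds $O$ in $\mathcal{E}[\lambda]$. The image has basis the $e_\sigma\lambda^i$ with $0\leq i\leq2\ell_\sigma+|\sigma|$.
\end{lemma}
\begin{proof}
The relations \eqref{scroll} hold in $\mathcal{E}[\lambda]$, and the image is clearly as stated. The second relation allows us to raise one subscript in a monomial by $2$ and lower another by $2$, provided that each stays in its range. If two factors belong to the same block, we can move their subscripts together until the product is $a_m^2$ or $a_{n-1}a_{n-3}$. Such a monomial is zero. Any other monomial depends only on its set of blocks and its degree.
\end{proof}

We label the monomial basis of $\Gamma$ by monomials in formal variables $\gamma_q$, for $q\in\MM$. The label $g=\prod\gamma_q^{j_q}$ stands for the product of the $a_{2^l(4q+2)}$ over all $q$ and all powers $2^l$ in the binary expansion of $j_q$. In particular, $\Gamma$ has Poincar\'e series $\Pi$.

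For even $n\in G$, let $\partial_n$ be the derivation of $\Gamma$ with $\partial_n(a_{2^ln})=a_na_{2n}\cdots a_{2^{l-1}n}$ for $l\geq0$, and which vanishes on the other generators. By binary subtraction, $\partial_{2^l(4q+2)}$ divides a label by $\gamma_q^{2^l}$, and it gives zero if this division is impossible. In particular the $\partial_n$ commute. Iterating \eqref{exterior recursion} gives $Q_i=\sum_na_{n-d_i}\partial_n$. Regard $\CC$ as a subring of $\Gamma\otimes\mathcal{E}[\lambda]$. Then
\[Q_1=\partial\quad\text{and}\quad Q_0=\lambda\partial,\qquad\text{where}\quad\partial=\sum_s\sum_{i=0}^{2\ell_s}e_s\lambda^i\,\partial_{4q_s+2+2i}.\]
The operator $\partial$ lowers degree by $3$, and $\partial^2=0$.

\subsection{A basis for the torsion indecomposables}
Let $\CC^k$ be the part of $\CC$ with $|\sigma|=k$. Fix $k\geq1$, and let $K^j$ be the span of the elements
\[g\,e_\sigma\lambda^i\qquad\text{with}\quad|\sigma|=j,\quad0\leq i\leq2\ell_\sigma+k.\]
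Then $(K,\partial)$ is a cochain complex, with $K^k=\CC^k$ and $K^{k-1}=\CC^{k-1}+\lambda\CC^{k-1}$. Hence
\begin{equation}\label{cokernel}
\CC^k/(Q_0\CC^{k-1}+Q_1\CC^{k-1})=K^k/\partial K^{k-1}.
\end{equation}
We calculate this quotient by passing to leading terms.

\begin{lemma}\label{leading}
Let $K$ be a cochain complex of finite-dimensional vector spaces with a finite filtration, and let $(\bar K,\bar\partial)$ be the associated graded complex. If $\partial$ and $\bar\partial$ have the same rank on $K^{j-1}$, then any lift of a homogeneous basis of $\bar K^j/\bar\partial\bar K^{j-1}$ is a basis of $K^j/\partial K^{j-1}$. If $\bar K$ is exact at position $j$, then this rank condition holds and $K$ is exact at position $j$.
\end{lemma}
\begin{proof}
We always have $\bar\partial\bar K^{j-1}\subseteq\operatorname{gr}(\partial K^{j-1})$. So $\rk\bar\partial\leq\rk\partial$, and equality of ranks makes the inclusion an equality. This gives the first claim. The second follows because the ranks of $\partial$ on $K^{j-1}$ and on $K^j$ add up to at most $\dim K^j$.
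\end{proof}

\begin{proposition}\label{basis}
The complex $K$ is exact at every position $j\geq2$. If $k=1$, the kernel of $\partial$ on $K^0$ is spanned by $1$ and $\lambda$. The $T_I$ with $I$ admissible form a basis of $\TT/\Omega_+\TT$.
\end{proposition}
\begin{proof}
We apply Lemma \ref{leading} one degree at a time.

\emph{Step 1: normal forms.} Let $V\subset\MM$ be a finite set meeting each block at most once, and let $0\leq c\leq k$. Writing $s(q)$ for the block of $q$, put
\[[V,c]=\lambda^c\prod_{q\in V}e_{s(q)}\lambda^{2(q-q_{s(q)})}.\]
Call $(V,c)$ \emph{reduced} if the elements of $V$ are pairwise adjacent and, in case $c\geq2$, they are all last. Adjacent elements always lie in different blocks.

Each monomial $e_\sigma\lambda^i$ with $0\leq i\leq2\ell_\sigma+k$ equals $[V,c]$ for exactly one reduced pair. To find it, distribute the $\lfloor i/2\rfloor$ factors $\lambda^2$ by filling the blocks of $\sigma$ in increasing order, and put the remainder in $\lambda^c$. So the $g[V,c]$ with $(V,c)$ reduced form a basis of $K$. When $V=\{q_1<\dots<q_k\}$, the element $[V,c]$ is the product of the $a_m$ over the odd numbers $m$ listed in Definition \ref{admissible}.

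\emph{Step 2: leading terms.} Put $h(q)=(1-1/q_s)(q-q_s)$ for $q$ in the block $s$. Attach to $g[V,c]$ the formal monomial
\[\mu=g\prod_{q\in V}\gamma_q=\prod_q\gamma_q^{m_q}.\]
Define its \emph{length} to be $\sum m_q$ and its \emph{height} to be $\sum m_qh(q)+\lfloor c/2\rfloor$. Moving a factor $\lambda^2$ to an earlier block, or from $\lambda^c$ to a block, lowers the height. So rewriting an unreduced pair in reduced form strictly lowers the height.

Filter $K$ lexicographically by length and height. The terms of $\partial$ involving $\partial_n$ with $4\mid n$ lower the length. The term involving $\partial_{4q+2}$ sends $g[V,c]$ to $(g/\gamma_q)[V\cup\{q\},c]$. We read this as zero if $\gamma_q\nmid g$ or if $V$ already meets the block of $q$. The associated graded differential is therefore
\[\bar\partial(g[V,c])=\sum_q(g/\gamma_q)[V\cup\{q\},c],\]
where the sum is over the $q\notin V$ such that $\gamma_q\mid g$ and $(V\cup\{q\},c)$ is reduced.

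This differential preserves $\mu$ and $c$. Let $\Sigma$ be the set of $q$ with $m_q>0$, keeping only the last elements if $c\geq2$. The summand of $\bar K$ belonging to $(\mu,c)$ is the augmented cochain complex of the simplicial complex of pairwise adjacent subsets of $\Sigma$. A subset $V$ lies in position $|V|$.

\emph{Step 3: elimination.} For $v\in\Sigma$, let $W_v$ be the set of $r\in\Sigma$ which are adjacent to $v$ and satisfy $r\succ v$. We claim that the elements of $W_v$ are pairwise adjacent. If $v$ is last, then they are all last, and the claim holds. If $v$ is not last, then each of them is either last and less than $v$, or first and greater than $v$. So for $r<r'$ in $W_v$, either $r$ is last or $r'$ is first. This proves the claim.

Filter the cochain complex by the $\prec$-smallest element of $V$. The empty set forms its own graded piece, in position $0$. The graded piece belonging to $v$ has as a basis the sets $\{v\}\cup V'$, where $V'$ is any subset of $W_v$. If $W_v$ is empty, this piece lies in position $1$. Otherwise it is the augmented cochain complex of a simplex, so it is exact. In that case the sets which omit the $\prec$-smallest element of $W_v$ form a basis modulo coboundaries.

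Two applications of Lemma \ref{leading} now show that $K$ is exact at positions $j\geq2$. For $k\geq2$, they also give a basis of \eqref{cokernel}. Let $v\prec v'$ be the two $\prec$-smallest elements of $V$. Then $V$ omits the smallest element of $W_v$ exactly when some $r\in W_v$ satisfies $r\prec v'$. An element $r$ with $v\prec r\prec v'$ is not in $V$, and it is last if $v$ is last. So it lies in $\Sigma$ exactly when $\gamma_r\mid g$. This is the third condition of Definition \ref{admissible}.

\emph{Step 4: the cases $k\leq1$.} Let $k=1$, so that $c\leq1$. We have
\[\bar\partial(\mu\lambda^c)=\sum_{q\in\Sigma}(\mu/\gamma_q)[\{q\},c].\]
So the kernel of $\bar\partial$ on $\bar K^0$ is spanned by $1$ and $\lambda$. The operator $\partial$ also kills these, so it has the same rank and the same kernel. A basis of \eqref{cokernel} is given by the $g[\{q\},c]$ in which $q$ is not the smallest element of $\Sigma$. This is the second condition of Definition \ref{admissible}.

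Finally, $Q_0$ and $Q_1$ map $\CC^{k-1}$ into $\CC^k$. So $\CC^0=\Gamma$ contributes all of its monomials except $1$ to \eqref{reduction}. This is the first condition.
\end{proof}

\subsection{The indecomposables and their generating function}
\begin{proof}[Proof of Theorem \ref{thm D}]
By Lemma \ref{rho}, the group $\LL_+/\LL_+^2$ is cyclic on $x_n$ in degree $2n$. It is infinite if $n=1$ or $n$ is even, and it has order $2\nu(n)/\nu(n+1)$ if $n\geq3$ is odd. So the orders of the listed classes divide the stated orders. We get a map from the corresponding direct sum of cyclic groups to $\Omega_+/\Omega_+^2$. By Proposition \ref{odd primes}, it is an isomorphism after inverting $2$.

By Proposition \ref{two-local}, the $2$-localization of $\Omega_+/\Omega_+^2$ is the direct sum of $\TT/\Omega_+\TT$ and the free $\Z_{(2)}$-module on $\beta$ and the $y_k$. We saw in the proof of Theorem \ref{thm A} that $\beta$ and $y_k$ are unit multiples of $x_1$ and $x_{2k}$ modulo decomposables. Proposition \ref{basis} now shows that our map is also an isomorphism at $2$. This proves the first part.

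For the generating function, write $\Phi(x)=\sum\Phi_jx^j$ and $\Psi(x)=\sum\Psi_jx^j$. Summing over $\sigma$ and $i$ shows that $K^j$ has Poincar\'e series
\[t^{-3j}\,\frac{\Pi}{1-t^2}\,(\Phi_j-t^{2k+2}\Psi_j).\]
For every $k\geq0$, put
\begin{align*}
u_k&=\frac{t^{-3k}\,\Pi}{1-t^2}\sum_{j>k}(-1)^{j-k-1}(\Phi_j-t^{2k+2}\Psi_j),\\
\eta_k&=\frac{\Pi}{1-t^2}\bigl(\Phi(-1)-t^{2k+2}\Psi(-1)\bigr).
\end{align*}
By Proposition \ref{basis}, the contribution of $\CC^k$ to the left side of \eqref{reduction} has the following Poincar\'e series.
\begin{itemize}
\item For $k\geq2$ it is $u_k$, by exactness.
\item For $k=1$ it is the series of $K^1$ minus $t^{-3}(1+t^2)(\Pi-1)$. This equals $u_1-t^{-3}\eta_1+t^{-3}+t^{-1}$.
\item For $k=0$ it is $\Pi-1=u_0+\eta_0-1$.
\end{itemize}
Exchanging the sums over $j$ and $k$, and summing the finite geometric series in $k$, gives
\[\sum_{k\geq0}u_k=\frac{\Pi}{1-t^2}\left(\frac{\Phi(t^{-3})-\Phi(-1)}{1+t^{-3}}-t^2\,\frac{\Psi(t^{-1})-\Psi(-1)}{1+t^{-1}}\right).\]
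Adding $\eta_0-t^{-3}\eta_1+t^{-3}+t^{-1}-1$ gives the stated formula.
\end{proof}

\begin{corollary}\label{growth}
We have $g_n>0$ for all $n\geq31$, and $\log g_n\sim\pi\sqrt{n/6}$ as $n\to\infty$.
\end{corollary}
\begin{proof}
The values listed in Section \ref{intro gens} show that $g_n>0$ for $31\leq n\leq44$. Multiplying a label by $\gamma_3$ preserves admissibility and raises the degree by $14$. This proves the first claim.

The dimension of $\Gamma_{2m}$ is the number of partitions of $m$ into parts $2q+1$ with $q\in\MM$. These parts have greatest common divisor $1$ and density $\frac12$. For a set of parts with greatest common divisor $1$ and density $\delta>0$, the logarithm of the number of partitions of $m$ is asymptotic to $\pi\sqrt{2\delta m/3}$ \cite{Erdos,Nathanson}. So $\log\dim\Gamma_n\sim\pi\sqrt{n/6}$ for even $n$.

For even $n>0$, the case $k=0$ of Definition \ref{admissible} gives $g_n\geq\dim\Gamma_{n+4}$. For odd $n$, the elements $(\gamma_3g)\,a_{19}$ give $g_n\geq\dim\Gamma_{n-29}$. On the other hand, $g_n\leq\dim\CC_{n+4}$. Only $O(\log^2n)$ blocks occur in degrees up to $n+4$, so by Lemma \ref{O} the algebra $O$ has total dimension $\exp(O(\log^2n))$ in this range. The upper and lower bounds for $\log g_n$ are therefore asymptotically equal.
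\end{proof}

\end{document}
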